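\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\it Proof.~}}{~\rule{1mm}{2mm}\medskip}
\newenvironment{proofof}[1]{\noindent{\it Proof of Theorem}~#1.~}{~\rule{1mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\newtheorem{theirlemma}[theirtheorem]{Lemma}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Sequences with Few Zero-sum Lengths:\\ A Sharp Quantitative Form of Graham's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a sequence of $n$ residues modulo $n$ whose nonempty zero-sum subsequences have at most $m$ different lengths. For $m=1$, Gao, Hamidoune and Wang proved Graham's conjecture that $S$ takes at most two values. We show that $S$ takes at most $1+\sqrt{4m-3}$ values if $m$ is large and $n$ has no prime factor below $Cm$, where $C$ is an absolute constant. The integer part of this bound is attained, and the condition on $n$ is optimal up to the value of $C$. For every $m$ we obtain the maximum to within two. For arbitrary $n$ the number of values is $O(\sqrt m+d)$, where $d$ is the largest divisor of $n$ not exceeding $Cm$.
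\end{abstract}

\section{Introduction and main result}

Erd\H{o}s and Szemer\'edi \cite{ES} record the following conjecture of Graham.
\begin{quote}
If $p$ is prime, and all the nonempty zero-sum subsequences of a sequence of $p$ nonzero residues modulo $p$ have the same length, then the sequence takes at most two values.
\end{quote}
They settled it for large $p$. It was later established for every modulus. Write $L(S)$ for the set of lengths of the nonempty zero-sum subsequences of $S$.

\begin{theirtheorem}[Gao--Hamidoune--Wang \cite{GHW}]\label{GHW}
A sequence $S$ of $n$ residues modulo $n$ with $|L(S)|=1$ takes at most two values.
\end{theirtheorem}

Grynkiewicz \cite{Gr} found a short proof for primes and extended Theorem \ref{GHW} to abelian groups of order $n$. Guan, Yuan and Zeng \cite{GYZ} described the sequences of $n-1$ terms with one zero-sum length. The one-length condition is studied further in \cite{Gi,GHLYZ}. Pop and \c{T}urca\c{s} \cite{PT} bound $\min L(S)$ in terms of the number of values.

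Here we allow $m$ lengths and ask for the largest possible number of values. Our main result is the following.

\begin{theorem}\label{main}
There are absolute constants $C$ and $m_0$ with the following property. Let $m\ge1$ and $n>1$ be integers such that every prime factor of $n$ is at least $Cm$. Let $S$ be a sequence of $n$ residues modulo $n$ with $k$ distinct values and $|L(S)|\le m$. Then
$$k\le 1+\sqrt{4m-3}\qquad\text{if } m\ge m_0,$$
and $k\le 2+\sqrt{4m+1}$ for every $m$.
\end{theorem}

For prime moduli, a quadratic estimate holds with no restriction on the parameters.

\begin{theorem}\label{prime}
If $p$ is prime and $S$ is a sequence of $p$ residues modulo $p$ with $k$ distinct values, then
$$|L(S)|\ge\min\big\{\lfloor (k-2)^2/4\rfloor,\ p-\lceil2\sqrt p\,\rceil\big\}.$$
\end{theorem}

For arbitrary moduli, only a divisor of $n$ can prevent a bound of order $\sqrt m$.

\begin{theorem}\label{all}
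There is an absolute constant $C$ with the following property. If $S$ is a sequence of $n$ residues modulo $n$ with $k$ distinct values and $|L(S)|\le m$, then $k\le C(\sqrt m+d)$, where $d$ is the largest divisor of $n$ not exceeding $Cm$.
\end{theorem}

Two examples show how sharp these results are.
\begin{itemize}
\item Let $n\ge2m$ and $k=1+\lfloor\sqrt{4m-3}\rfloor$. Put $a=\lfloor\frac{k-2}2\rfloor$, $b=\lceil\frac{k-2}2\rceil$, $z=\binom{b+1}2-a+1$ and
$$S=0^z\cdot(-1)(-2)\cdots(-a)\cdot 2\cdot3\cdots(b+1)\cdot1^{\,n-z-a-b},$$
where exponents denote multiplicities. This sequence takes $k$ values. Its positive terms add up to $n-1$ and its negative terms to $-\binom{a+1}2>-n$. So a zero-sum subsequence has sum $0$ in $\Z$, and its length is at most $z+a+\binom{a+1}2=\lfloor(k-1)^2/4\rfloor+1\le m$. Hence Theorem \ref{main} gives the exact maximum for $m\ge m_0$.
\item Let $H$ be the subgroup of order $d$, and let the set of values of $S$ be $1+H$. All zero-sum lengths are multiples of $n/d$, so $k=d$ and $|L(S)|\le d$. Thus a divisor term is needed in Theorem \ref{all}, and the threshold $Cm$ in Theorem \ref{main} has the right order.
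\end{itemize}

The constants $C$ and $m_0$ are not computed. The bound $1+\sqrt{4m-3}$ also holds for $m=1$, by Theorem \ref{GHW}. We do not decide whether it holds for $1<m<m_0$; there Theorem \ref{main} determines the maximum to within two.

As in \cite{ES}, the proof first finds a value of large multiplicity. We then transfer the problem to the integers. A polynomial argument gives the quadratic main term, and a stability argument gives the exact bound.

\section{Preliminaries}

Sequences are unordered and written multiplicatively. A sequence $T$ has length $|T|$ and sum $\sigma(T)$. Let $\Sigma(T)$ be the set of sums of its subsequences, \emph{including the empty one}, and $\Sigma_h(T)$ the set of sums of those of length $h$. A set is regarded as a sequence with distinct terms. Intervals $[a,b]$ consist of integers, or of their residues in $\Z_n$. The stabilizer of a set $Y$ is $\{g:Y+g=Y\}$. Implied constants are absolute unless indicated.

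\begin{theirlemma}[folklore]\label{folk}
\begin{itemize}
\item[(i)] Any $|G|$ terms of a finite abelian group $G$ contain a nonempty zero-sum subsequence.
\item[(ii)] A set of $N$ positive integers has at least $\binom{N+1}2+1$ subset sums. A sequence $B$ of $t$ nonzero integers with $\kappa$ distinct values has $|\Sigma(B)|\ge\lfloor(\kappa+1)^2/4\rfloor+1+t-\kappa$.
\end{itemize}
\end{theirlemma}

Note that $j$ disjoint nonempty zero-sum subsequences yield $j$ different lengths. So if $|L(S)|\le m$, then a subgroup $K$ contains fewer than $(m+1)|K|$ terms of $S$.

In the next statements, all sets are finite nonempty subsets of an abelian group.

\begin{theirtheorem}[see \cite{Grbook,TV}]
\begin{itemize}
\item[(i)] {\rm(Kneser)} If $Y_0+\dots+Y_j$ has stabilizer $H$, then its size is at least $|Y_0+H|+\sum_{i\ge1}(|Y_i+H|-|H|)$.
\item[(ii)] {\rm(Scherk)} If $0\in Y\cap Z$ and $0+0$ is the only representation of $0$ in $Y+Z$, then $|Y+Z|\ge|Y|+|Z|-1$.
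\item[(iii)] {\rm(Pl\"unnecke, Ruzsa)} If $|Y+Z|\le K|Y|$, then $|iZ-jZ|\le K^{i+j}|Y|$ for all $i,j\ge0$, and $Z$ is covered by at most $K$ translates of $Y-Y$.
\end{itemize}
\end{theirtheorem}

\begin{theirtheorem}[Dias da Silva--Hamidoune \cite{DH}]\label{DH}
If $p$ is prime, $A\subseteq\Z_p$ and $0\le h\le|A|$, then $|\Sigma_h(A)|\ge\min\{p,\ h(|A|-h)+1\}$. Consequently $|\Sigma_h(A)|\ge h(|A|-h)+1$ for $A\subseteq\Z$.
\end{theirtheorem}

\begin{theirtheorem}[DeVos--Goddyn--Mohar--\v{S}\'amal \cite{DGMS}]\label{DGMS}
If $\Sigma(A)$ has trivial stabilizer, then $|\Sigma(A)|\ge1+|A\setminus\{0\}|^2/64$.
\end{theirtheorem}

\begin{theirtheorem}[the $3k-4$ theorem for two summands; see \cite{BG,Grbook}]\label{3k4}
Let $Y,Z\subseteq\Z$ and $|Y+Z|=|Y|+|Z|-1+r$ with $r\le\min\{|Y|,|Z|\}-3$. Then $Y$ and $Z$ lie in arithmetic progressions with the same difference, having at most $|Y|+r$ and $|Z|+r$ terms respectively.
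\end{theirtheorem}

\begin{theirtheorem}[Green--Ruzsa \cite{GR}]\label{GR}
If $|Y+Y|\le K|Y|$, then $Y$ lies in a set $H+\{y_0+\sum_{i=1}^r x_ig_i:0\le x_i\le N_i\}$, where $H$ is a subgroup, $N_i\ge1$, $r=O_K(1)$ and $|H|\prod(N_i+1)=O_K(|Y|)$.
\end{theirtheorem}

We need two routine consequences. The first is a variant of the sequence version of Theorem \ref{DGMS} in \cite{DGMS}.

\begin{lemma}\label{growth}
Let $U=A_1\cdots A_jU'$, where each $A_i$ has distinct terms. Let $H$ be the stabilizer of $Y+\Sigma(U)$, and let $u$ terms of $U'$ lie outside $H$. Then
$$|Y+\Sigma(U)|\ge|Y|+\frac1{64}\sum_i|A_i\setminus H|^2+u|H|.$$
\end{lemma}

\begin{proof}
Split $A_i\setminus H$ into $|H|$ possibly empty sets, each having distinct residues modulo $H$. For such a part $D$, the image of $\Sigma(D)$ modulo $H$ has trivial stabilizer. By Theorem \ref{DGMS}, $|\Sigma(D)+H|-|H|\ge|H||D|^2/64$. Kneser's theorem and convexity finish the proof.
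\end{proof}

The second is a rectification principle of the kind introduced in \cite{BLR}. A map $\varphi$ on $Y$ is a \emph{Freiman isomorphism} if $a+b=c+d$ is equivalent to $\varphi(a)+\varphi(b)=\varphi(c)+\varphi(d)$ for $a,b,c,d\in Y$.

\begin{lemma}\label{rect}
Let $p$ be the least prime factor of $n$, and let $Y\subseteq\Z_n$ satisfy $|Y+Y|\le K|Y|$. If $p/|Y|$ is large enough in terms of $K$, then there is a Freiman isomorphism from $Y$ into $\Z$.
\end{lemma}

\begin{proof}
In Theorem \ref{GR} we have $|H|<p$, so $H=\{0\}$. Let $\Lambda$ be the set of $x\in\Z^r$ with $|x_i|\le2N_i$ and $\sum x_ig_i=0$, and let $E$ be its rational span. If $x\in E\cap\Z^r$, then by Cramer's rule $\Delta x$ is an integer combination of elements of $\Lambda$, for some integer $0<\Delta\le r!\prod(2N_i)<p$. Hence $\sum x_ig_i=0$. So $y_0+\sum x_ig_i\mapsto x+E$ is a well-defined Freiman isomorphism from $Y$ into $\mathbb Q^r/E$. Compose it with a generic linear form and clear denominators.
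\end{proof}

\section{Proof of the main result}

The quadratic term comes from the following lemma. Its proof uses the standard polynomial method on the cube $\{0,1\}^N$ (see \cite{Alon}).

\begin{lemma}\label{layer}
Let $p$ be prime and let $S$ be a sequence of $p$ terms of $\Z_p$. If $V$ is a subsequence of $S$ and $1\le h\le|V|$, then $|L(S)|\ge|\Sigma_h(V)|-|V|$.
\end{lemma}

\begin{proof}
Write $SV^{-1}=0^za_1\cdots a_N$ with all $a_i\ne0$, so that $N<p$. Put $D=\Z_p\setminus(-\Sigma_h(V))$ and $u=|D|$. Let $J$ be the set of $l\in[0,N]$ such that some $l$ of the $a_i$ have their sum outside $D$. We claim that $u+|J|\ge N$.

Otherwise the polynomial
$$\prod_{y\in D}\Big(\sum a_ix_i-y\Big)\prod_{l\in J}\Big(\sum x_i-l\Big)\cdot\Big(\sum x_i\Big)^{N-1-u-|J|}$$
has degree $N-1$ and vanishes on $\{0,1\}^N$. So its multilinear reduction is zero. Let $e_j$ be the $j$th elementary symmetric function of $a_1,\dots,a_N$, and $e_j^{(i)}$ the same function with $a_i$ omitted. The coefficient of $\prod_{j\ne i}x_j$ in the reduction is $u!\,(N-1-u)!\,e_u^{(i)}$. Hence $e_u^{(i)}=0$ for all $i$.

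Now suppose that $1\le j<N$ and $e_j^{(i)}=0$ for all $i$. Then $(N-j)e_j=\sum_ie_j^{(i)}=0$, and so $a_ie_{j-1}^{(i)}=e_j-e_j^{(i)}=0$. Descending, we reach $e_0^{(i)}=0$, which is absurd. This proves the claim.

Thus $|J|+z\ge|\Sigma_h(V)|-|V|$. If $J\neq\emptyset$, then $L(S)\supseteq h+J+[0,z]$. If $J=\emptyset$, we use $L(S)\supseteq[1,z]$. In both cases $|L(S)|\ge|J|+z$.
\end{proof}

\begin{proofof}{\ref{prime}}
We may assume $k\ge2$. Let $V$ consist of $k'=\min\{k,\lceil2\sqrt p\,\rceil\}$ distinct values of $S$, and take $h=\lfloor k'/2\rfloor$. Lemma \ref{layer} and Theorem \ref{DH} give $|L(S)|\ge\min\{p,\lfloor k'^2/4\rfloor+1\}-k'$. This equals $\lfloor(k-2)^2/4\rfloor$ if $k<2\sqrt p$, and $p-\lceil2\sqrt p\,\rceil$ otherwise.
\end{proofof}

From now on, $S$ is a sequence of $n>1$ terms of $\Z_n$ with $k$ distinct values and $|L(S)|\le m$, and $p$ is the least prime factor of $n$.

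\begin{lemma}\label{coset}
There are absolute constants $c,C_1>0$ such that some coset of a subgroup of order at most $C_1m$ contains at least $cn$ terms of $S$.
\end{lemma}

\begin{proof}
Put $s=1024$, $c=1/(8s)$ and $M=C_1m$, with $C_1$ so large that $2s(1+\log_2M)\le M/8$. Suppose that the lemma fails. Then $n>M$.

We construct a subsequence $V$ and a set $Y\subseteq\Sigma_{|V|/2}(V)$, starting from $V$ empty and $Y=\{0\}$. Suppose that the stabilizer $H$ of $Y$ has order at most $M$ and that at least $n/2$ terms are unused. These terms meet at least $4s$ cosets of $H$. So we can greedily choose $s$ disjoint unused pairs $a_i,b_i$ whose differences are distinct and lie outside $H$. Adjoin them to $V$ and replace $Y$ by $Y+\sum_i\{a_i,b_i\}$. Stop when the stabilizer has order greater than $M$.

The stabilizer grows in at most $1+\log_2M$ steps. In every other step $|Y|$ grows by at least $s^2/64$, by Lemma \ref{growth}. Hence $|V|\le M/8+|Y|/8\le n/4$ throughout, and $|V|\le|Y|/4$ at the end.

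Repeat this on the unused terms to get disjoint $V_1,V_2,\dots$ with sets $Y_1,Y_2,\dots$, until $\sum|Y_i|\ge n$. Fewer than $n/4$ terms are in use when a construction begins, so more than $n/2$ terms always remain unused.

Some nonempty subfamily of the $Y_i$ has $0$ in its sum. Otherwise Scherk's theorem would give $|\sum(Y_i\cup\{0\})|\ge1+\sum|Y_i|>n$. The sum of this subfamily then contains a subgroup $H$ of order greater than $M$. Thus $H\subseteq\Sigma_h(V_1V_2\cdots)$ for some $h\ge1$. The unused terms contain $\lfloor|H|/2\rfloor$ disjoint nonempty subsequences with sums in $H$. It follows that $|L(S)|\ge\lfloor|H|/2\rfloor+1>m$, a contradiction.
\end{proof}

\begin{lemma}\label{dominant}
If $p/m$ exceeds a suitable absolute constant, then some generator of $\Z_n$ occurs $n-O(m)$ times in $S$.
\end{lemma}

\begin{proof}
The subgroup in Lemma \ref{coset} is trivial, so some value occurs $v\ge cn$ times. It is a generator, since otherwise its copies would give $\lfloor cp\rfloor>m$ disjoint zero-sum subsequences. So we may write $S=1^vT$, where $1$ does not occur in $T$. Put $t=|T|$. We may assume $\min\{v,t\}\ge100m$. Let $j=\lfloor\min\{v,t\}/4\rfloor$.

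Each of $0$ and $-1$ occurs at most $m$ times. Choose disjoint subsequences $a_1\cdots a_j$ and $R$ of $T$, with $a_i\ne0,-1$ and $|R|=j-m$. Put $U=SR^{-1}$, and let $H$ be the stabilizer of $\Sigma(U)$. If $H=\{0\}$, apply Kneser's theorem to the sets $\{0,1,a_i,a_i+1\}$ and the sets $\{0,a\}$ for the other terms $a$ of $U$. It gives
$$|\Sigma(U)|\ge1+3j+(|U|-2j-m)=n+1.$$
If $\{0\}\ne H\ne\Z_n$, it gives $|\Sigma(U)|\ge v|H|\ge cpn>n$. Both are impossible, so $\Sigma(U)=\Z_n$.

Thus the arcs $\sigma(I)+[0,v]$, with $I$ a subsequence of $TR^{-1}$, cover $\Z_n$. A minimal subcover contains no point three times, so it comes from subsequences $I_1,\dots,I_r$ with $r\le2/c$. Every subsequence $J$ of $R$ extends to a zero-sum subsequence of the form $JI_i1^x$, whose length is congruent to $|J|-\sigma(J)+|I_i|-\sigma(I_i)$. So $|J|-\sigma(J)$ takes at most $r(m+1)<p$ values. By Kneser's theorem it takes at least $\min\{p,|R|+1\}$ values. Hence $j=O(m)$. Since $v\ge cp$ and $p/m$ is large, $t=O(m)$.
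\end{proof}

Let $S=1^{n-t}T$, where $1$ does not occur in $T$ and $t\ge1$. For a subsequence $I$ of $T$ put $s(I)=\sigma(I)-|I|\in\Z_n$. The available copies of $1$ complete $I$ to a zero-sum subsequence exactly when $\sigma(I)\notin[1,t-1]$, and the length is then congruent to $-s(I)$. Also $\sigma(S)=s(T)$. Therefore
\begin{equation}\label{count}
|L(S)|=\big|\{s(I):\sigma(I)\notin[1,t-1]\}\setminus\{0\}\big|+\mathbf 1_{s(T)=0}.
\end{equation}

We now define the integer analogue of this count. Let $B$ be a sequence of $t\ge1$ nonzero integers and let $q$ be a positive integer. A \emph{representation} of $x\in\Sigma(B)$ is a subsequence with sum $x$. Call $x$ \emph{good} if some representation $I$ has $x+q|I|\notin\{q,2q,\dots,(t-1)q\}$, and \emph{bad} otherwise. Thus $0$ is good, as are the elements not divisible by $q$. For $l\ge1$:
\begin{itemize}
\item $-lq$ is good exactly when it has a representation with at most $l$ terms;
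\item $lq$ is good exactly when it has a representation omitting at most $l$ terms.
\end{itemize}
Let $\lambda(B,q)$ be the number of nonzero good elements, plus $1$ if $\sigma(B)=0$.

\begin{lemma}\label{transfer}
Put $\kappa=k-1$. If $m\le\kappa^2/4$ and $p/m$ exceeds a suitable absolute constant, then $|L(S)|=\lambda(B,q)$ for some $q$ and some $B$ with $\kappa$ distinct values.
\end{lemma}

\begin{proof}
By Lemma \ref{dominant} we may take $S=1^{n-t}T$ as above, with $t=O(m)$. Let $X$ be the set of all $s(I)$, and put $F=X\cap[-t,t]$. By \eqref{count}, $|X|-|F|\le m$. So $|X|=O(m)$, and in particular $|X|<p$.

Split $T$ into two parts, each with at least $\lfloor\kappa/2\rfloor$ values. This gives $X=X_1+X_2$. The $X_i$ have trivial stabilizers, so $|X_i|\gg\kappa^2\gg m$ by Lemma \ref{growth}. The Pl\"unnecke--Ruzsa inequality gives $|X_1+X_1|=O(m)$. Applied to $X_1$ and $X_1\cup X_2$, it then gives $|3X-X|=O(m)$. So Lemma \ref{rect} applies to $X$, and Lemma \ref{folk}(ii) yields
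$$|F|\ge|X|-m\ge\lfloor(\kappa+1)^2/4\rfloor+t-\kappa-\lfloor\kappa^2/4\rfloor\ge t/2.$$

As $|F+[-2t,2t]|\le6t+1$, the interval $[-2t,2t]$ is covered by $O(1)$ translates of $F-F$. Hence $Y=X+[-t,t]$ satisfies $|Y+Y|=O(|3X-X|)=O(m)$. By Lemma \ref{rect} there is a Freiman isomorphism $\varphi:Y\to\Z$. Normalize it so that $\varphi(0)=0$ and $q=\varphi(1)>0$. Let $B$ have a term $\varphi(a-1)$ for each term $a$ of $T$.

Then $\varphi(s(I))$ is the sum of the corresponding subsequence of $B$. Moreover $\varphi(\sigma(I))=\varphi(s(I))+q|I|$, and $\varphi(j)=jq$ for $|j|\le t$. Since $\varphi$ is injective, \eqref{count} becomes $|L(S)|=\lambda(B,q)$.
\end{proof}

\begin{lemma}\label{integer}
Let $B$ be a sequence of nonzero integers, $B_0$ its set of values, $\kappa=|B_0|\ge1$, and $q\ge1$. Then:
\begin{itemize}
\item[(i)] $\lambda(B,q)\ge\lfloor(\kappa-1)^2/4\rfloor$ and $\lambda(B,q)\ge|\Sigma(B_0)|-2\kappa$;
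\item[(ii)] $\lambda(B,q)>\lfloor\kappa^2/4\rfloor$ if $\kappa$ exceeds an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=|B|$. Take a very large prime $p'$, and let $T$ have the terms $1+b/q\in\Z_{p'}$, with $b$ running through $B$. By \eqref{count}, the sequence $1^{p'-t}T$ has exactly $\lambda(B,q)$ zero-sum lengths. Theorem \ref{prime} gives the first bound in (i). For the second, use Lemma \ref{layer} with $h=\kappa$, where $V$ consists of $1^\kappa$ and one copy of each value of $T$.

Suppose that (ii) fails for a sequence of pairs $(B,q)$ with $\kappa\to\infty$. We may assume that the terms of $B$ have greatest common divisor $e=1$. Indeed, dividing $B$ by $e$ and $q$ by $\gcd(e,q)$ takes bad elements to bad elements. Put
$$\mu=\kappa/2,\qquad\nu=\lceil\mu\rceil,\qquad\nu'=\lfloor\mu\rfloor+1,$$
so that $\nu\nu'=\lfloor(\kappa+1)^2/4\rfloor=\lfloor\kappa^2/4\rfloor+\nu$. Write $X_0=\Sigma(B_0)$ and $|X_0|=\nu\nu'+1+\eta$. By Lemma \ref{folk}(ii) and part (i), $0\le\eta=O(\mu)$.

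We first determine the approximate shape of $B_0$. Let it have $N$ negative and $P$ positive elements, and let $Y$ and $Z$ be the sets of subset sums of these two parts. Then $X_0=Y+Z$ and
$$|X_0|\ge|Y|+|Z|-1\ge\tbinom{N+1}2+\tbinom{P+1}2+1\ge\nu\nu'+1.$$
Hence $N,P=\mu+O(\sqrt\mu)$, and Theorem \ref{3k4} applies with $r\le\eta$. The common difference divides every element of $B_0$, so it is $1$. Put $W_-=-\min X_0$ and $W_+=\max X_0$. Then $W_-+W_++1\le|Y|+|Z|-1+2r=|X_0|+r$. So $X_0$ misses at most $\eta$ points of $[-W_-,W_+]$, and $E_0:=W_-+W_+-\nu\nu'\le2\eta$. Direct summation gives
\begin{equation}\label{excess}
E_0=\sum_{b\notin B_0,\ 0<|b|<\nu'}(\nu'-|b|)+\sum_{b\in B_0,\ |b|>\nu'}(|b|-\nu').
\end{equation}
So $B_0$ differs from $[-\mu,\mu]$ in $O(\sqrt\mu)$ elements, all of size $O(\mu)$. In particular $W_\pm=\mu^2/2+O(\mu^{3/2})$.

Put $f(j)=j\mu-j^2/2$. For fixed $\varepsilon>0$ and large $\kappa$, we claim:
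\begin{equation}\label{short}
\begin{array}{c}
\text{if $j\in[0,\mu]$ and $|x|\le f(j)-\varepsilon\mu^2$, then the integer $x$}\\
\text{is a sum of at most $j$ distinct elements of $B_0$.}
\end{array}
\end{equation}
By symmetry let $x\ge0$. List $B_0\cap[1,\mu]$ as $b_1>b_2>\cdots$, so that $b_i=\mu-i+O(\sqrt\mu)$. Take $i\ge0$ maximal with $b_1+\dots+b_i\le x$. This sum is $f(i)+O(\mu^{3/2})$, so $i\le j-\varepsilon\mu/2$. Thus $b_{i+1}$ exists and is at least $\varepsilon\mu/3$. The remainder $x-b_1-\dots-b_i$ is less than $b_{i+1}$. So at least $b_{i+1}/2-2$ disjoint pairs of distinct integers, all smaller than $b_{i+1}$ in absolute value, add up to this remainder. Only $O(\sqrt\mu)$ of these pairs are not contained in $B_0$. This proves \eqref{short}.

In particular $X_0\supseteq[-\mu^2/4,\mu^2/4]$. Write $B=B_0R$ and $X=\Sigma(B)$. Let $\rho_-$ and $\rho_+$ be the sums of the absolute values of the negative and of the positive terms of $R$, and put $\rho=\rho_-+\rho_+$. If a set contains $|b|$ consecutive integers, then adding $\{0,b\}$ to it does not increase the number of points missing between its extremes. Hence $|X|\ge|X_0|+\rho$.

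Let $\beta$ be the number of bad elements and let $\delta=\mathbf 1_{\sigma(B)=0}$. Our assumption is that $|X|-1-\beta+\delta\le\nu\nu'-\nu$. Therefore
\begin{equation}\label{manybad}
\beta\ge\nu+(|X|-1-\nu\nu')+\delta\ge\nu+\eta+\rho.
\end{equation}

\medskip
{\bf Case 1.} $q=1$.

Any sum of negative terms of $B$ is now good, and so is any element of $X_0$ that is at most $-\kappa$. Let $\beta_0$ be the number of bad negative elements of $X_0$, and $u$ the number of negative terms of $R$.

Suppose that $X_1\subseteq X_0$ and $z\ge1$, and that every element of $X_1$ is the sum of a subset of $B_0$ omitting at most $z$ of its elements. If $x\in X_1$ and $x\ge z+u$, then $x+\rho_+$ is good, as we see by adjoining the positive terms of $R$. The negative terms of $R$ supply $u$ good elements below $\min X_0$. Counting also the good negative elements of $X_1$, we get
\begin{equation}\label{qone}
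\lambda(B,1)\ge|X_1|-z-\beta_0.
\end{equation}

Suppose first that $\eta<\mu/10$. By \eqref{excess}, $[-\mu/2,-1]\subseteq B_0$, so $\beta_0=0$. Take $X_1=\Sigma_{\nu'}(B_0\cup\{0\})$ and $z=\kappa-\nu'+1=\nu$. Theorem \ref{DH} gives $|X_1|\ge\nu\nu'+1$. So $\lambda(B,1)\ge\lfloor\kappa^2/4\rfloor+1$, a contradiction.

Suppose next that $\eta\ge\mu/10$. By \eqref{short}, $\beta_0=o(\mu)$. Every $x\in X_0$ is a sum of at most $\mu+o(\mu)$ elements of $B_0$. Indeed, either \eqref{short} applies with $j=\lfloor\mu\rfloor$, or $x$ is within $2\varepsilon\mu^2$ of an extreme of $X_0$. In the latter case, any subset with sum $x$ differs in $O(\sqrt\varepsilon\,\mu)$ elements from the positive or the negative part of $B_0$. Passing to complements, we may take $X_1=X_0$ and $z=\mu+o(\mu)$ in \eqref{qone}. Then $\lambda(B,1)\ge\nu\nu'+\eta-\mu-o(\mu)>\lfloor\kappa^2/4\rfloor$, again a contradiction.

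\medskip
{\bf Case 2.} $q\ge2$.

We first show that $\rho=O(\mu)$. Elements of $X_0$ that are at most $-\kappa q$ are good. So at most $\rho_-/q+O(\mu)$ negative elements are bad. An element $x\ge\kappa q$ is good if $x-\sigma(R)\in X_0$. This holds for all but at most $\eta$ points of $[\rho_+,\max X-\rho_-]$. So at most $\rho/q+O(\mu)$ positive elements are bad. By \eqref{manybad},
$$\rho\le(\rho+\rho_-)/q+O(\mu),$$
which suffices if $q\ge3$.

If $q=2$, take a maximal subsequence $R'$ of negative terms of $R$ with $\rho':=|\sigma(R')|\le\mu^2/10$. All but at most $\eta$ points of $[-W_--\rho',-W_-]$ lie in $\Sigma(B_0R')$. They are good, because $|B_0R'|\le\kappa+\mu^2/10<W_-/2$. This improves the last inequality to $\rho\le(\rho+\rho_--\rho')/2+O(\mu)$. So $\rho_++\rho'=O(\mu)$. By maximality $\rho'=\rho_-$, and again $\rho=O(\mu)$.

Thus $t=O(\mu)$ and $\sigma(B)=o(\mu^2)$. Every bad element has the form $\pm lq$ with $1\le l<t$ and $lq\le(\frac12+o(1))\mu^2$. Apply \eqref{short} to $-lq$ and to $\sigma(B)-lq$. It shows that both $-lq$ and $lq$ are good whenever
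$$lq\le f(\min\{l,\lfloor\mu\rfloor\})-2\varepsilon\mu^2.$$
Pass to a subsequence on which $q/\mu$ tends to a limit $\theta$, possibly infinite. Since $\varepsilon$ is arbitrary, $\beta=o(\mu)$ if $\theta\le\frac12$ or $\theta=\infty$. Otherwise all but $o(\mu)$ of the bad elements satisfy $2(1-\theta)\le l/\mu\le1/(2\theta)$, and so
$$\beta/\mu\le1/\theta-4\max\{1-\theta,0\}+o(1).$$
The main term equals $1$ at $\theta=1$ and is smaller for every other $\theta>\frac12$. Now \eqref{manybad} forces $\theta=1$ and $\eta+\rho=o(\mu)$.

Put $E=E_0+\rho=o(\mu)$ and $w=\nu'-q=o(\mu)$. By \eqref{excess}, $B_0$ contains every nonzero integer of $[-\mu/2,\mu/2]$ and lies in $[-2\mu,2\mu]$. So $X$ is an interval, with $\nu\nu'+E+1$ elements. Let $\gamma$ be $\delta$ plus the number of good nonzero multiples of $q$. The interval $X$ contains at most $(\nu\nu'+E)/q$ nonzero multiples of $q$, and by \eqref{manybad} it contains at least $\nu+E+\gamma$. Hence $(q-1)(E+\gamma)\le\nu w$. It follows that
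\begin{equation}\label{upper}
w\ge0\qquad\text{and}\qquad E+\gamma\le1.1\,w.
\end{equation}

Consider the disjoint blocks $D_i=\{-q-i,-q+i\}$ for $0\le i\le w$, where $D_0=\{-q\}$. A union of blocks with $l$ elements has sum $-lq$. This sum is good if the blocks lie in $B_0$. Suppose that exactly $z$ of the blocks with $i<w$ are not contained in $B_0$. Using \eqref{excess}, we get
\begin{equation}\label{lower}
\gamma\ge w-z\qquad\text{and}\qquad E\ge\tbinom{z+1}2.
\end{equation}
Let $w\ge1$ for the moment. If $-q\in B_0$, then in fact $\gamma\ge2(w-z)-1$. If $-q\notin B_0$, then $E\ge w+\binom z2$. Either way $E+\gamma\ge2w-2$.

So \eqref{upper} gives $w\le2$, and then $E+\gamma\le w$. By \eqref{lower}, $\gamma=w-z$ and $E=z\le1$. In view of \eqref{excess}, this means that $B=B_0\subseteq[-\nu',\nu']$, and that $B$ contains every nonzero $b$ with $|b|<\nu'$, except possibly $-(\nu'-1)$.

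If $-\nu'\in B$, then $D_w\subseteq B$, so $\gamma\ge w-z+1$, a contradiction. Otherwise $B=[-N,P]\setminus\{0\}$ with $l=P-N\in\{0,1,2\}$. If $l=0$, then $\delta=1$. If $l\ge1$, then $\sigma(B)-lq$ is bounded, so it is $0$ or a term of $B$, and $lq$ is good. The blocks accounted only for negative elements. So in both cases $\gamma\ge w-z+1$, and this contradiction proves (ii).
\end{proof}

\begin{proofof}{\ref{main}}
Suppose that $k>1+\sqrt{4m-3}$, and put $\kappa=k-1$. Squares are $0$ or $1$ modulo $4$, so $m\le\lfloor\kappa^2/4\rfloor$. For large $C$, Lemma \ref{transfer} gives $q$ and a sequence $B$ with $\kappa$ distinct values such that $\lambda(B,q)\le m$. If $m\ge m_0$, then $\kappa$ is large, which contradicts Lemma \ref{integer}(ii). For every $m$, Lemma \ref{integer}(i) gives $\lfloor(k-2)^2/4\rfloor\le m$, and hence $k\le2+\sqrt{4m+1}$.
\end{proofof}

\begin{proofof}{\ref{all}}
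Suppose that $k>C(\sqrt m+d)$ with $C$ large. The implied constants below do not depend on $C$. We have $n>Cm$, since otherwise $d=n\ge k$.

Let $H_0$ be the subgroup given by Lemma \ref{coset}, so that $4|H_0|\le cn/2$. Choose a minimal subgroup $H\subseteq H_0$ such that some coset $g+H$ contains at least $cn-4(|H_0|-|H|)$ terms of $S$. Every coset of a proper subgroup of $H$ misses more than $2|H|$ of these terms.

Choose disjoint pairs of these terms one at a time, the two terms of each pair being incongruent modulo the stabilizer of the sumset of the earlier pairs. Each pair enlarges that sumset, and we can continue until it is a coset of $H$. We obtain $h_0<|H|$ and a subsequence $V_0$ of length $2h_0$ with $\Sigma_{h_0}(V_0)=h_0g+H$. There remain $v\ge cn/4$ terms in $g+H$. So, for a subsequence $W$ of terms outside $g+H$ and for $j\in[0,v]$,
\begin{equation}\label{complete}
\sigma(W)+(h_0+j)g\in H\quad\Longrightarrow\quad|W|+h_0+j\in L(S)\cup\{0\}.
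\end{equation}
Put $K=\langle g\rangle+H$, $a=|K/H|$ and $e=n/a=[\Z_n:K]\,|H|$. Taking $W$ empty gives $m\ge\lfloor v/a\rfloor$. So $e=O(m)$, and therefore $e\le d$.

Put $s=\lfloor k/(16e)\rfloor$. In each of $e$ rounds, choose $s$ pairs of unused values of $S$ outside $g+H$, whose differences are distinct nonzero elements of $K/H$. This is possible because at least $k/2$ values always remain, so those in some coset of $K$ meet at least $k/(2e)\ge8s$ cosets of $H$. By Lemma \ref{folk}(i), after discarding fewer than $e$ pairs, the first members of the remaining $h$ pairs have their sum in $K$. Let $R$ consist of these $2h$ terms, and let $Y\subseteq K/H$ be the image of the sumset of these pairs. Every element of $Y$ comes from $\Sigma_h(R)$.

We claim that $e|Y|=O(m)$. If $a\le v$, each element of $Y$ gives at least $\lfloor v/a\rfloor\ge ce/8$ lengths through \eqref{complete}. Different elements give different lengths, so the claim follows.

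Now let $a>v$, so that $e=O(1)$. Put $U=S(RV_0)^{-1}$, and let $K'$ be the stabilizer of $\Sigma(U)$. Suppose that $g\notin K'+H$. Then at least $v$ terms of $U$ lie outside $K'$, so $|K'|\le n/v=O(1)$ by Lemma \ref{growth}. Hence $K'$ contains $O(m)$ terms. As $U$ has at least $k/2$ distinct values, the same lemma gives
$$n\ge|\Sigma(U)|\ge(\lfloor k/2\rfloor-|K'|)^2/64+n-k-O(m),$$
which is false for large $C$. Thus $g\in K'+H$, and $\Sigma(U)+H\supseteq K$.

So the cyclic group $K/H$ is covered by arcs $\sigma(W)+\{0,g,\dots,vg\}$, where $W$ consists of terms of $U$ outside $g+H$. A minimal cover has at most $2a/v=O(1)$ arcs. For $y\in Y$, an arc containing $-y-h_0g$ gives a length $h+|W|+h_0+j$ by \eqref{complete}. The arc and the length determine $y$. Hence $|Y|=O(m)$, and the claim is proved.

Let $H'\subseteq K/H$ be the stabilizer of $Y$. The number $e|H'|$ divides $n$ and is $O(m)$, so $|H'|\le d/e\le s/4$. The set $Y$ is a translate of $\Sigma(A_1\cdots A_e)$, where $A_i\subseteq K/H$ is the set of differences retained from round $i$. We have
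$$\sum_i|A_i\setminus H'|\ge se-e-se/4\ge se/2.$$
By Lemma \ref{growth} and convexity, $|Y|\ge es^2/256$. Therefore $m\gg(es)^2\gg k^2$, a contradiction for large $C$.
\end{proofof}

\end{document}
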